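\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newtheorem{fact}{Fact}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\fbeg}{\mathit{beg}}
\newcommand{\fend}{\mathit{end}}

\begin{document}
\title{Optimal Longest Increasing Subsequences\\ in External Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The classical algorithm for the longest increasing subsequence of $N$ keys
performs one search per key, and every search depends on the previous ones.
With a memory of size $M$ and blocks of size $B$, standard techniques solve the
problem in $O(\frac NB\log_2\frac NM)$ I/Os, which is worse than sorting.
We show that its I/O complexity in the comparison model is
$\Theta(\frac NB\log_{M/B}\frac KB)$, where $K$ is the length of the answer.
Our algorithm is deterministic and can be made cache-oblivious. The same method
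computes planar layers of maxima, heaviest increasing subsequences, and optimal
fragment chains within the sorting bound.
\end{abstract}

\section{Introduction}
In the longest increasing subsequence (LIS) problem we are given keys
$a_1,\ldots,a_N$, and we look for indices $i_1<\cdots<i_K$ with
$a_{i_1}<\cdots<a_{i_K}$ such that $K$ is as large as possible. If $a_i$ is drawn
as the point $(i,a_i)$, the task is to find a longest chain in the dominance
order of a planar point set. The same computation partitions a point set into its
layers of maxima. Its weighted variants are the heaviest increasing subsequence
problem and the fragment chaining problem of sequence alignment. In all of
them, the value of a point is obtained from the largest value among the points
that it dominates.

In internal memory these problems cost no more than sorting. In external memory
there is an obstacle. I/O-efficient algorithms collect many searches and answer
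them together. Here the value of a point is unknown until its own search has been
answered, and the next search may need that value. We show that the sorting bound
can nevertheless be achieved.

\paragraph{Previous Work.}
Fredman~\cite{F75} showed that $N\log_2N-N\log_2\log_2N+O(N)$ comparisons are
sufficient and necessary for computing the length of an LIS. The algorithm keeps,
for every length, the smallest key that ends an increasing subsequence of this
length, and it searches this list once per key. For permutations the running time
on a RAM can be reduced to $O(N\log\log N)$~\cite{HS77} and to
$O(N\log\log K)$~\cite{CP10}. Similar sweeps find heaviest increasing
subsequences~\cite{JV92}, optimal chains of fragments~\cite{EGGI92,AO05}, and
heaviest independent sets in trapezoid graphs~\cite{FMW97}. They also find a
longest common subsequence (LCS) of two strings that have few matching pairs of
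letters~\cite{HS77}.

Related problems are well understood in external memory. The first layer of
maxima of a planar set can be found within the sorting bound~\cite{GTVV93}, and
output-sensitive bounds are known as well~\cite{HSTYZ13,ABS26}. Sheng and
Tao~\cite{ST12} improved the base of the logarithms from $2$ to $M/B$ for maxima
in higher dimensions. Chowdhury et al.~\cite{CLR10} gave cache-oblivious versions
of the dense, quadratic-time alignment algorithms. If the values of all points
are given in advance, their dominance maxima can be computed by distribution
sweeping~\cite{GTVV93,BF02}. Time-forward processing~\cite{CGGTVV95} does handle
values that depend on each other, but it needs an explicit dependency graph. Even
the transitive reduction of a planar dominance order can have $\Theta(N^2)$ arcs.

To our knowledge the I/O complexity of LIS has not been determined before. Two
upper bounds follow from standard techniques. Keeping the list of the classical
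algorithm in a B-tree gives $O(N\log_BK)$ I/Os. Alternatively, we can solve the
left half of the sequence, pass its results to the right half by merging two
sorted lists, and solve the right half; see~\cite{KPS17} for this scheme in
general form. This takes $O(\frac NB\log_2\frac NM)$ I/Os, which exceeds the cost
of sorting by a factor $\Theta(\log\frac MB)$ for large $N$. Splitting into more
than two parts does not remove this factor, because each part must be merged with
the results of its predecessors before the next part can start.

\paragraph{Our Results.}
We compute an LIS in $O(\frac NB\log_{M/B}\frac KB)$ I/Os without knowing $K$ in
advance, and we prove a matching lower bound in the comparison model. The
cache-oblivious version of the algorithm also runs in optimal $O(N\log(K+1))$
time. The upper bound comes from a general result: every recurrence that is based
on planar dominance maxima can be evaluated within the sorting bound.
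Table~\ref{tab:res} lists the consequences.

\begin{table}[tb]
\centering
\begin{tabular}{|l|l|c|}
\hline
Ref. & Problem & I/Os\\ \hline
\cite{F75} with a B-tree & LIS & $O(N\log_B K)$\\
Binary recursion & LIS, layers of maxima, heaviest subsequence
  & $O(\frac NB\log_2\frac NM)$\\ \hline
Theorem~\ref{th:lis} & LIS & $O(\frac NB\log_{M/B}\frac KB)$\\
Theorem~\ref{th:app} & Layers of maxima, heaviest subsequence, chaining
  & $O(\frac NB\log_{M/B}\frac NB)$\\
Theorem~\ref{th:low} & LIS, comparison model
  & $\Omega(\frac NB\log_{M/B}\frac KB)$\\ \hline
\end{tabular}
\caption{Bounds from standard techniques and new bounds, for $N\ge B$.
Logarithms smaller than $1$ are to be read as $1$.}
\label{tab:res}
\end{table}

We divide the plane by a grid, a familiar device in range
searching~\cite{ABR00}, and solve batches of grid cells recursively. Like the
sweeps of~\cite{JV92,EGGI92}, we discard values that can no longer be maxima. The
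new ingredient is the choice of the batches. We show that there is always a small
batch that needs few old values and that either finishes many points or allows
many old values to be discarded.

We use the model of Aggarwal and Vitter~\cite{AV88}, in which the memory holds
$M$ words and an I/O transfers $B$ words. We assume that $M/B$ exceeds a suitable
constant, and we write
\[
L(n)=\max\{1,\log_{M/B}(n/B)\},\qquad \sort(n)=1+(n/B)\,L(n).
\]
Cache-oblivious bounds refer to the ideal-cache model~\cite{FLPR99}, and they use
the tall-cache assumption $M\ge B^{1+\gamma}$ for a fixed constant $\gamma>0$. Our
only external tool is sorting. Multiway mergesort sorts $n$ records of $O(1)$
words in $O(\sort(n))$ I/Os and $O(n)$ space~\cite{AV88}. Under the tall-cache
assumption, lazy funnelsort achieves the same bounds cache-obliviously and runs
in $O(n\log n)$ time~\cite{BF02}. Both algorithms are deterministic.

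\section{Dominance Recurrences on a Grid}\label{sec:grid}
Let $P$ be a set of $N$ points with distinct $x$-coordinates and distinct
$y$-coordinates. We write $q\prec p$ if $x(q)<x(p)$ and $y(q)<y(p)$.
\emph{Values} come from a totally ordered set with a least element $\bot$, and
the maximum of the empty set is $\bot$. A value and the record of a point occupy
$O(1)$ words each. A \emph{dominance recurrence} asks for the values
\[
z(p)=\max\{\,f(q)\mid q\prec p\,\},\qquad
f(p)=\varphi\bigl(p,\,z(p),\,f(\pi(p))\bigr)
\]
for all $p\in P$. The rule $\varphi$ is an arbitrary function that can be
evaluated in constant time; it need not be monotone.

The third argument of $\varphi$ is used only for chaining. Some pairs $q\prec p$
are joined by a \emph{link} with source $q=\pi(p)$ and target $p$. Each point is
the source of at most one link and the target of at most one link. The record of
a source contains the coordinates of its target. If no link enters $p$, then
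$f(\pi(p))$ stands for $\bot$.

Recursive calls solve a slightly more general problem. An \emph{instance} is a
set $S\subseteq P$ in which every point carries a \emph{seed} $\sigma(p)$ and a
\emph{link value} $\tau(p)$. Its solution is defined by
\[
z(p)=\max\bigl(\{\sigma(p)\}\cup\{\,f(q)\mid q\in S,\ q\prec p\,\}\bigr),\qquad
f(p)=\varphi(p,z(p),t(p)),
\]
where $t(p)=f(\pi(p))$ if $\pi(p)$ exists and belongs to $S$, and $t(p)=\tau(p)$
otherwise. Initially $S=P$, and all seeds and link values are $\bot$.

\paragraph{The Grid.}
Fix an instance with $n$ points and an integer $g$ with $2\le g\le n$, and let
$s=\lceil n/g\rceil$. Vertical and horizontal lines divide $S$ into $g$ columns
and $g$ rows, each with at most $s$ points. Columns are numbered from left to
right and rows from bottom to top. Cell $(i,j)$ is the intersection of column $i$
and row $j$. For $0\le i,j\le g$, the quadrant $Q(i,j)$ consists of the cells
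$(i',j')$ with $i'\le i$ and $j'\le j$.

A cell and its points are \emph{finished} once we have computed $z$ and $f$ for
these points. The set of finished cells is always \emph{closed}: if it contains
$(i,j)$, then it contains all of $Q(i,j)$. Let $a_j$ and $b_i$ be the numbers of
finished cells in row $j$ and in column $i$. Let $\mu(i,j)$ be the largest value
$f(q)$ of a finished point $q$ in $Q(i,j)$.

Every row $j$ has a list $H_j$, sorted by $y$, and every column $i$ has a list
$V_i$, sorted by $x$. If $a_j=g$, then $H_j$ is empty, and if $b_i=g$, then $V_i$
is empty. Otherwise
\begin{align*}
H_j&=\{\,\text{finished points $q$ in row $j$ with } f(q)>\mu(a_j,j-1)\,\},\\
V_i&=\{\,\text{finished points $q$ in column $i$ with } f(q)>\mu(i-1,b_i)\,\}.
\end{align*}
We call $\mu(a_j,j-1)$ and $\mu(i-1,b_i)$ the \emph{thresholds} of these lists.
A list has at most $s$ entries.

\begin{fact}\label{fact:mono}
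A finished point that is absent from the list of its row never enters that list
later. The list of a row changes only when a cell of the row is finished. The
same holds for columns.
\end{fact}
\begin{proof}
The number $a_j$ and the entries of $\mu$ never decrease, and $\mu$ is monotone
in both arguments. Hence the threshold of $H_j$ never decreases. All cells of
$Q(a_j,j-1)$ are finished, so the threshold does not change as long as $a_j$
stays the same. Columns are symmetric.\qed
\end{proof}

For an unfinished point $p$, let $\out(p)$ be the largest value $f(q)$ of a
finished point $q\prec p$.

\begin{fact}\label{fact:out}
If $p$ lies in an unfinished cell $(i,j)$, then $\out(p)$ is the largest of
$\mu(i-1,j-1)$, the values of the points $q\in H_j$ with $y(q)<y(p)$, and the
values of the points $q\in V_i$ with $x(q)<x(p)$.
\end{fact}
\begin{proof}
We have $a_j<i$ and $b_i<j$. Thus the points of $H_j$ lie to the left of $p$ and
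the points of $V_i$ lie below $p$. So each of the listed quantities is at most
$\out(p)$.

Conversely, let $q\prec p$ be finished. Then $q$ lies in $Q(i-1,j-1)$, in row
$j$, or in column $i$. In the first case $f(q)\le\mu(i-1,j-1)$. In the second
case either $q\in H_j$ or $f(q)\le\mu(a_j,j-1)\le\mu(i-1,j-1)$. The third case is
symmetric.\qed
\end{proof}

\paragraph{Rounds.}
The algorithm works in rounds. Each round selects a \emph{batch}, that is, a set
of unfinished cells whose union with the finished cells is closed. Let $G$ be the
set of points in the batch. We turn $G$ into an instance by giving every $p\in G$
the seed $\max\{\sigma(p),\out(p)\}$. The link value of $p$ becomes $f(\pi(p))$
if $\pi(p)$ is a finished point of $S$, and it remains $\tau(p)$ otherwise.

If $q\in S$, $p\in G$ and $q\prec p$, then $q$ is finished or belongs to $G$. By
induction on $x(p)$, the new instance therefore assigns to every $p\in G$ the
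same values $z(p)$ and $f(p)$ as the instance $S$. We solve it recursively and
mark the cells of the batch as finished.

\section{Few Rounds, Short Lists}\label{sec:batch}
To compute the seeds of a batch, we read the lists of all rows and columns that
meet it. A careless choice is expensive: a batch of $s$ points can meet every
row, and the lists can hold $\Theta(n)$ entries in total. In this section we
choose the batches so that there are $O(g)$ rounds and each of them handles
$O(s)$ points and list entries.

\paragraph{The Boundary.}
The finished cells are separated from the others by a lattice path
$v_0,\ldots,v_{2g}$ that runs from $(0,g)$ to $(g,0)$ in unit steps to the right
and down. We write $v_t=(i_t,j_t)$. Row $j$ contributes the step from $(a_j,j)$
to $(a_j,j-1)$, and column $i$ contributes the step from $(i-1,b_i)$ to
$(i,b_i)$. All cells of every quadrant $Q(i_t,j_t)$ are finished. Let $W_t$ be
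the list of the row or column that contributes the step from $v_{t-1}$ to $v_t$.

For $0\le l<r\le 2g$, let $U(l,r)$ be the set of unfinished cells in
$Q(i_r,j_l)$. This set is a batch. Let $\rho(l,r)$ be the number of points in it,
and let
\[
\lambda(l,r)=|W_{l+1}|+\cdots+|W_r|.
\]

\begin{fact}\label{fact:cover}
Every cell $(i,j)\in U(l,r)$ satisfies $i_l<i\le i_r$ and $j_r<j\le j_l$. Hence
$V_i$ and $H_j$ are among the lists $W_{l+1},\ldots,W_r$.
\end{fact}
\begin{proof}
A cell of $Q(i_r,j_l)$ with $i\le i_l$ lies in $Q(i_l,j_l)$, and a cell with
$j\le j_r$ lies in $Q(i_r,j_r)$. Both of these quadrants are finished. The steps
between $v_l$ and $v_r$ are contributed by the columns $i_l+1,\ldots,i_r$ and the
rows $j_r+1,\ldots,j_l$.\qed
\end{proof}

\paragraph{Basins.}
The \emph{height} of $v_t$ is $h_t=\mu(i_t,j_t)$ for $0<t<2g$. We set
$h_0=h_{2g}=\infty$, where $\infty$ is larger than every value. An interval
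$[l,r]$ is a \emph{basin} if $h_t\le\min\{h_l,h_r\}$ for all $l<t<r$. The point
of this definition is that finishing $U(l,r)$ discards almost all entries that
were read for it.

\begin{fact}\label{fact:kill}
Let $[l,r]$ be a basin, and suppose that a round finishes the batch $U(l,r)$.
Then all points that were in $W_{l+2},\ldots,W_{r-1}$ before the round are removed
from these lists.
\end{fact}
\begin{proof}
Let $l+2\le t\le r-1$, so that both $t-1$ and $t$ lie strictly between $l$ and
$r$.

Suppose that $W_t=V_i$. Its points lie in $Q(i,b_i)=Q(i_t,j_t)$, so their values
are at most $h_t\le h_l$. After the round, column $i$ has exactly $j_l$ finished
cells. If $j_l=g$, its list becomes empty. Otherwise $l>0$, and so
$h_l=\mu(i_l,j_l)$. Since $i-1\ge i_l$, the new threshold $\mu(i-1,j_l)$ is at
least $h_l$. No old entry exceeds it.

Suppose that $W_t=H_j$. Its points lie in $Q(a_j,j)=Q(i_{t-1},j_{t-1})$, so their
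values are at most $h_{t-1}\le h_r$. After the round, row $j$ has exactly $i_r$
finished cells. If $i_r=g$, its list becomes empty. Otherwise $r<2g$, and so
$h_r=\mu(i_r,j_r)$. Since $j-1\ge j_r$, the new threshold $\mu(i_r,j-1)$ is at
least $h_r$.\qed
\end{proof}

The interval $[0,2g]$ is a basin. If $[l,r]$ is a basin with $r-l\ge2$ and $v_u$
is a highest vertex with $l<u<r$, then $[l,u]$ and $[u,r]$ are basins too. We
call them the \emph{children} of $[l,r]$. This splitting produces the Cartesian
tree~\cite{V80} of the heights.

\paragraph{Choosing a Batch.}
A basin is \emph{heavy} if $\lambda(l,r)+\rho(l,r)\ge4s$. If $[0,2g]$ is not
heavy, we select this basin and the batch $U(0,2g)$. This batch contains all
unfinished cells, so the round is the last one.

Otherwise we start at $[0,2g]$ and move to a heavy child as long as there is one.
A basin with $r-l=1$ is not heavy, because it has $\lambda\le s$ and, by
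Fact~\ref{fact:cover}, $\rho=0$. So we stop at a heavy basin $[l,r]$ with two
children, neither of which is heavy. The quantity $\lambda$ is additive, hence
$\lambda(l,r)<8s$. The quantity $\rho$ is not additive and may be large. We
distinguish two cases.
\begin{enumerate}
\item[(A)] If $\rho(l,r)\ge s$, we take cells of $U(l,r)$ in lexicographic order
until they contain at least $s$ points. They contain fewer than $2s$ points,
because a cell has at most $s$. They form a batch: if $(i,j)$ is taken, then every
other unfinished cell of $Q(i,j)$ belongs to $U(l,r)$ and precedes $(i,j)$.
\item[(B)] If $\rho(l,r)<s$, we take all of $U(l,r)$.
\end{enumerate}

\begin{lemma}\label{lem:rounds}
All cells are finished after at most $3g+1$ rounds. In every round the batch has
fewer than $4s$ points and is contained in $U(l,r)$, where the selected basin
$[l,r]$ satisfies $\lambda(l,r)<8s$.
\end{lemma}
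\begin{proof}
The second statement follows from the construction. A round of type (A) finishes
at least $s$ points, so there are at most $n/s\le g$ such rounds. In a round of
type (B) we have $\lambda(l,r)>3s$. The lists $W_{l+1}$ and $W_r$ hold at most
$2s$ entries together, so more than $s$ entries are removed by
Fact~\ref{fact:kill}. By Fact~\ref{fact:mono}, each point is removed at most once
from a row list and at most once from a column list. Thus there are at most
$2n/s\le2g$ rounds of type (B). There is at most one other round.\qed
\end{proof}

\section{Dominance Recurrences in the Sorting Bound}\label{sec:io}
We now implement the rounds by sorting and scanning, and then we choose $g$.

\paragraph{Data Layout.}
Sorting by $x$ and by $y$ determines the cell of every point. We also sort the
sources of links by the $x$-coordinates of their targets and merge them with the
points sorted by $x$. This tells each source whether its target is in $S$ and, if
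so, in which cell.

The points of each cell are stored contiguously. Each cell also has a
\emph{mailbox} with room for one message per point of the cell. Each row list and
each column list has its own array of length $s$. A table with $O(g^2)$ entries
records the locations and current sizes of these arrays, which cells are
finished, and the largest value in each finished cell. The layout uses $O(n+g^2)$
words and is built in $O(\sort(n)+g^2)$ I/Os.

\paragraph{Processing a Round.}
A round has four steps.
\begin{enumerate}
\item From the table we compute $\mu$, the number of unfinished points in every
quadrant, the boundary, and the prefix sums of the lengths $|W_t|$. Each
$\rho(l,r)$ and $\lambda(l,r)$ is then available in constant time. The descent to
the basin $[l,r]$ has at most $2g$ steps, and each step inspects $O(g)$ heights.
So the batch is found in $O(g^2)$ time.

\item We copy the points and messages of the batch into contiguous arrays. While
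copying cell $(i,j)$, we raise the seeds of its points to at least
$\mu(i-1,j-1)$. We sort the points by $y$ and merge them with the row lists among
$W_{l+1},\ldots,W_r$. During the merge we keep the largest list value seen so far
in the current row, and we raise each seed to at least this value. We do the same
with $x$ and the column lists. By Facts~\ref{fact:out} and~\ref{fact:cover}, every
seed is now $\max\{\sigma(p),\out(p)\}$. Finally we sort the messages by the
$x$-coordinates of their targets and copy them into the link values.

\item We solve the resulting instance recursively, unless it is empty. The call
works on a copy of the records. Its results are matched with the originals by
sorting on $x$ and are appended to the output.

\item We sort the newly finished points by cell, update the table, and recompute
$\mu$. By Facts~\ref{fact:mono} and~\ref{fact:cover}, only the lists
$W_{l+1},\ldots,W_r$ can change. We rebuild each of them by merging its old
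entries with the new points of its row or column and keeping the entries above
the new threshold. The list of a completed row or column is emptied. Finally,
every newly finished source $q$ whose target $p$ is in $S$ and is still
unfinished creates the message $(x(p),f(q))$. We sort the messages by target cell
and append them to the mailboxes.
\end{enumerate}
Each point receives at most one message. By Lemma~\ref{lem:rounds}, a round
therefore performs $O(1)$ sorts and scans of $O(s)$ records. It makes $O(g^2)$
further accesses to the table and to the ends of individual arrays. Apart from the
recursive call, it costs $O(\sort(s)+g^2)$ I/Os. Since there are at most $3g+1$
rounds and $gs\le2n$, we obtain the following reduction.

\begin{lemma}\label{lem:reduce}
Let $2\le g\le n$. An instance with $n$ points can be solved by solving, one after
another, at most $3g+1$ instances on disjoint subsets of fewer than
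$4\lceil n/g\rceil$ points each. The remaining work takes $O(\sort(n)+g^3)$ I/Os
and $O(n+g^2)$ space. With funnelsort it is cache-oblivious and takes
$O(n\log n+g^3)$ time.
\end{lemma}

\paragraph{The Recursion.}
We analyze two versions together. The cache-aware version uses $\beta=B$ and
$\delta=1/3$, and it needs no tall cache. The cache-oblivious version uses
$\beta=1$ and $\delta=\gamma/(3+3\gamma)$. Let $\alpha=1-\delta/2$, and let $m_0$
be a constant such that $4(m^{1-\delta}+1)\le m^\alpha\le m/2$ for all $m\ge m_0$.

For a call on $n$ points, put $m=n/\beta$. If $m<m_0$, we evaluate the recurrence
directly in the order of increasing $x$. Otherwise we apply
Lemma~\ref{lem:reduce} with $g=\lceil m^\delta\rceil$. Then $g^3=O(n)$, and every
recursive call has at most $\beta m^\alpha\le n/2$ points. With stack allocation,
a call and all its descendants use $O(n)$ contiguous words.

Hence there is a constant $0<c<1$ such that a call with $n\le cM$ runs entirely
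in memory and costs $O(1+n/B)$ I/Os. We call it \emph{small}, and we call all
other calls \emph{large}. We may assume $M/B\ge\max\{m_0/c,\,1/c^2\}$. In
particular, all directly evaluated calls are small.

Consider a large call. First, $g^3=O(n/B)$. This is immediate for $\beta=B$. For
$\beta=1$ we have $B\le(n/c)^{1/(1+\gamma)}$, and hence $n/B=\Omega(n^{3\delta})$.
Second, $m>cM/\beta\ge(M/\beta)^{1/2}$, $n/B\le m$, and
$\log(M/B)=\Omega(\log(M/\beta))$. Together these give
$L(n)=O(\log m/\log(M/\beta))$. So the work of a large call, excluding its
recursive calls, takes
\[
O\Bigl(\frac nB\cdot\frac{\log m}{\log(M/\beta)}\Bigr)
\]
I/Os. The calls at depth $d$ have disjoint point sets, and they satisfy
$\log m\le\alpha^d\log(N/\beta)$. If there are large calls, their total cost is
therefore
\[
O\Bigl(\frac NB\cdot\frac{\log(N/\beta)}{\log(M/\beta)}\sum_{d\ge0}\alpha^d\Bigr)
=O(\sort(N)).
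\]
The last step uses $\log(N/\beta)/\log(M/\beta)\le L(N)$. For $\beta=1$ and $N>M$
this holds because $\log_MN=1+\log_M(N/M)\le\log_{M/B}(N/B)$, and in the other
cases it is immediate.

The small calls whose parents are large have disjoint point sets. Their costs add
up to $O(N/B)$ plus $O(1)$ per call, and the latter is covered by the $g^3$ terms
of their parents. If the first call is small, it costs $O(1+N/B)$. For $\beta=1$,
the same geometric sum bounds the running time by $O(N\log N)$.

\begin{theorem}\label{th:main}
Every dominance recurrence on $N$ points can be evaluated deterministically in
$O(\sort(N))$ I/Os and $O(N)$ space, with arbitrary seeds and link values. Under
the tall-cache assumption, these bounds are achieved by a cache-oblivious
algorithm that runs in $O(N\log N)$ time.
\end{theorem}

\section{Increasing Subsequences, Layers, and Chains}\label{sec:app}
We first make Theorem~\ref{th:main} output-sensitive, and then we turn to the
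weighted problems.

\paragraph{Longest Increasing Subsequences.}
We represent $a_i$ by the point $p_i$ with $x(p_i)=i$ and $y(p_i)=(a_i,-i)$, where
pairs are compared lexicographically. Then $p_i\prec p_j$ if and only if $i<j$ and
$a_i<a_j$. A value is a pair consisting of a length and a $y$-coordinate. Values
are ordered by increasing length, and values of equal length by decreasing $y$.
The value $\bot$ has length $0$. If $z(p)$ has length $\ell$, we set
$f(p)=(\ell+1,y(p))$. By induction, the length in $f(p)$ is the length of a
longest chain that ends in $p$, and $z(p)$ identifies the predecessor of $p$ in
such a chain.

The \emph{frontier} of a prefix of the input is the list, sorted by $y$, of those
points of the prefix whose values exceed the values of all lower points of the
prefix. Two frontier points cannot have the same length, since the lower one would
have the larger value. Hence a frontier has at most $K$ entries. For a point $p$
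after the prefix, the largest value of a prefix point $q\prec p$ is the value of
the last frontier point below $p$, or $\bot$ if there is none.

Following Crochemore and Porat~\cite{CP10}, we process the input in chunks whose
size is adapted to the answer. The next chunk consists of $k$ points, or of all
remaining points if fewer are left. Here $k$ is the largest frontier length seen
so far, and initially $k=1$. Thus $k$ never decreases and never exceeds $K$. We
sort the chunk by $y$, obtain its seeds by merging it with the frontier, and apply
Theorem~\ref{th:main}. We compute the new frontier by merging the old one with the
chunk and keeping the running maxima. Then we output the chunk in the order of $x$.

A chunk takes $O(\sort(k))$ I/Os. Besides reading the input and writing the output
sequentially, it uses only the first $O(k)$ words of a fixed work area. As long as
$k$ is at most a small constant fraction of $M$, these words stay in memory. All
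such chunks together cost $O(1+N/B)$ I/Os. Each later chunk has $k=\Omega(B)$ and
costs $O((k/B)L(K))$ I/Os. The numbers $k$ add up to at most $N+K\le2N$ over all
chunks. In the cache-oblivious version a chunk takes $O(k\log(k+1))$ time.

To report a subsequence, we start at a point of maximum length and scan the output
backwards, always looking for the predecessor of the last point found.

\begin{theorem}\label{th:lis}
A longest increasing subsequence of $N$ keys can be computed deterministically in
$O(1+(N/B)L(K))$ I/Os and $O(N)$ space, where $K$ is its length. The keys are only
moved and compared. Under the tall-cache assumption, these bounds are achieved by
a cache-oblivious algorithm that runs in $O(N\log(K+1))$ time.
\end{theorem}

\paragraph{Layers of Maxima.}
The layers of maxima of a planar set are obtained by repeatedly removing all
undominated points. After we reverse both axes, the layer number of a point is the
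length of a longest chain that ends in it. The recurrence above computes these
lengths.

\paragraph{Chaining.}
A \emph{fragment} $F$ is a possibly degenerate rectangle with lower left corner
$\fbeg(F)$, upper right corner $\fend(F)$, and weight $w(F)$. A fragment $F'$ can
precede $F$ if $\fend(F')$ is strictly smaller than $\fbeg(F)$ in both
coordinates. The gap between them costs $\psi(\fbeg(F))-\psi(\fend(F'))$ for a
fixed linear function $\psi$. For example, $\psi(x,y)=x+y$ gives the $L_1$ gap
cost. We seek a chain of fragments that maximizes the total weight minus the total
gap cost. The best score of a chain that ends in $F$ is
\[
C(F)=w(F)+\max\Bigl\{0,\ \max_{F'}\bigl(C(F')+\psi(\fend(F'))\bigr)-\psi(\fbeg(F))\Bigr\},
\]
where $F'$ ranges over the fragments that can precede $F$. If there are none, then
$C(F)=w(F)$.

Let $P$ consist of the two corners of every fragment. On each axis we break ties
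by placing lower left corners before upper right corners, and then by the index of
the fragment. Then $\fbeg(F)\prec\fend(F)$, and we join these two points by a
link. Moreover, $\fend(F')\prec\fbeg(F)$ if and only if $F'$ can precede $F$.
Values are lexicographically ordered triples, namely
\[
f(\fbeg(F))=(0,\,C(F),\,F),\qquad
f(\fend(F))=(1,\,C(F)+\psi(\fend(F)),\,F).
\]
The first component of $z(\fbeg(F))$ is $1$ exactly when some fragment can precede
$F$. In that case $z(\fbeg(F))$ contains the inner maximum and a fragment that
attains it. So $f(\fbeg(F))$ is computed from $z(\fbeg(F))$, and $f(\fend(F))$ is
computed from the link. This is a dominance recurrence. An optimal chain is
recovered by one backward scan of the fragments, sorted by $x(\fbeg(F))$.

With $\psi=0$, chaining finds a heaviest independent set in a trapezoid graph that
is given by its representation~\cite{FMW97}. If the fragments are the points
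$(i,a_i)$, it finds a heaviest increasing subsequence.

If the fragments are the matching pairs of positions of two strings, each with
weight $1$, it finds an LCS~\cite{HS77}. To generate the pairs, we sort the
positions of both strings by letter. For each letter we then output the product of
its two lists by nested scans. An inner list shorter than $B$ stays in memory
between its scans. So for strings of total length $N$ with $R$ matching pairs,
this takes $O(\sort(N)+R/B)$ I/Os.

\begin{theorem}\label{th:app}
The layers of maxima of $N$ planar points, a heaviest increasing subsequence of
$N$ weighted keys, and an optimal chain among $N$ fragments with linear gap costs
can be computed deterministically in $O(\sort(N))$ I/Os. An LCS of two strings of
total length $N$ with $R$ matching pairs can be computed in $O(\sort(N+R))$ I/Os.
Under the tall-cache assumption, all these bounds hold cache-obliviously.
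\end{theorem}

\section{Lower Bound}\label{sec:low}
In the comparison model the keys are real numbers that can only be moved, copied,
and compared. A comparison has three outcomes and requires both keys to be in
memory. The memory is initially empty and holds at most $M$ keys, and a block
holds at most $B$ keys. All other computation and storage are free. We use the
counting method of~\cite{AV88,AKL93}.

Fix a deterministic algorithm that computes the LIS length of every sequence of
$N\ge4$ keys, and fix $1\le K\le N$. Let $k=\min\{K,\lfloor N/4\rfloor\}$ and
$n=N-2k$, so that $k\ge K/8$ and $n\ge N/2$. For $u\in\{1,\ldots,k\}^n$ consider
the input
\[
I_u=(2,4,\ldots,2k,\quad 2u_1,\ldots,2u_n,\quad 2,4,\ldots,2k).
\]
Its LIS has length $k\le K$. Suppose that some of the $n$ middle entries are
changed, and that one of them becomes a number outside $\{2,4,\ldots,2k\}$. Then
the LIS has length at least $k+1$: take the smaller keys of the first part, this
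number, and the larger keys of the last part. It follows that on input $I_u$ the
algorithm reads every block that contains a middle entry. So if $T$ is the largest
number of reads on any $I_u$, then $T\ge n/B$.

The \emph{view} of a run consists of the order of the keys within each input
block, followed by the order of all keys in memory after each read. Orders include
ties. The view determines the outcome of every comparison, and thus the whole run.

\begin{fact}\label{fact:distinct}
Different inputs $I_u$ have different views.
\end{fact}
\begin{proof}
Suppose that $I_u$ and $I_{u'}$ have the same view and that $u_t\ne u'_t$. Let
$I=(1-\theta)I_u+\theta I_{u'}$ with $\theta=1/(2k)$. If two positions compare in
the same way in $I_u$ and in $I_{u'}$, they also compare in this way in $I$. By
induction on the steps of the run, $I$ has the same view, so the algorithm answers
$k$ on $I$. But the $t$-th middle entry of $I$ is $2u_t+(u'_t-u_t)/k$, which is
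not an integer. Hence the correct answer is at least $k+1$.\qed
\end{proof}

\begin{fact}\label{fact:count}
The inputs $I_u$ have at most $(2B)^n(9M/B)^{BT}$ different views.
\end{fact}
\begin{proof}
The order within an input block is obtained by inserting its middle entries, one
at a time, into the known order of its other entries. Each insertion has fewer
than $2B$ outcomes. This gives at most $(2B)^n$ possibilities for the first part
of the view.

Before a read, the view so far determines the order of the keys in memory. It also
determines the order within the block that is read, since this is either an input
block or a block whose keys were in memory together. Each key of the block is
equal to a key in memory or falls into a gap, so it has at most $2M+1$ possible
positions. These positions are nondecreasing along the sorted block, and they
determine the new order. A read therefore has at most
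$\binom{2M+B}{B}\le(9M/B)^B$ outcomes.\qed
\end{proof}

There are $k^n$ inputs $I_u$. Facts~\ref{fact:distinct} and~\ref{fact:count},
together with $T\ge n/B$, give
\[
T\ \ge\ \frac nB\max\Bigl\{1,\ \frac{\log_2(k/(2B))}{\log_2(9M/B)}\Bigr\}
\ \ge\ \frac N{2B}\max\Bigl\{1,\ \frac{\log_2(K/B)-4}{\log_2(9M/B)}\Bigr\}.
\]
The last expression is $\Omega((N/B)L(K))$.

\begin{theorem}\label{th:low}
Let $N\ge4$ and $1\le K\le N$. Every deterministic comparison-based algorithm that
computes the LIS length of $N$ keys performs $\Omega((N/B)L(K))$ I/Os on some
input whose LIS has length at most $K$.
\end{theorem}

Thus Theorem~\ref{th:lis} is optimal in the comparison model for every $K$. The
LIS length is the number of layers of maxima of the points $p_i$, and it is also
the optimum of the weighted problems when all weights are $1$ and $\psi=0$. Taking
$K=N$ shows that the three $O(\sort(N))$ bounds of Theorem~\ref{th:app} are
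optimal in this model as well.

\end{document}
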